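\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MRC}{\textup{MRC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\txi}{\tilde\xi}

\title{Pareto-optimal and Optimally Smooth\\ Non-Clairvoyant Scheduling with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimization of total completion time when job sizes are unknown and an untrusted prediction of their order is given. Benomar and Perchet determined the best consistency $c(R)$ of a deterministic $R$-robust algorithm for unweighted jobs on one machine. They asked whether this frontier is compatible with smoothness and what the best smoothness is, and they expected their algorithm to extend to parallel machines and to weights. For every $R>2$ and every number of identical machines, we prove that the natural extension of their algorithm has cost at most
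\[
\min\Big\{R\cdot\OPT,\ \ c(R)\cdot\OPT+\frac{R-c(R)}{R-2}\,\eta\Big\},
\]
where $\eta$ is the inversion error of the prediction. The constant $c(R)$ is optimal for every number of machines, and no Pareto-optimal deterministic algorithm has a better guarantee at any value of $\eta/\OPT$. We also obtain the complete three-way trade-off between consistency, robustness and smoothness. For weighted jobs on one machine there is a sharp threshold: the same bound holds when $R\ge4$, whereas for $2<R<4$ no deterministic $R$-robust algorithm with a predicted order is $c(R)$-consistent.
\end{abstract}

\section{Introduction}

A non-clairvoyant scheduler has to process $n$ jobs preemptively, and discovers the size $p_j$ of a job only by finishing it. For the total completion time on identical machines, the offline optimum $\OPT$ starts the jobs from shortest to longest. Without any knowledge of the sizes, the best competitive ratio is $2$, and Round-Robin attains it~\cite{MPT94}.

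Suppose now that the scheduler is given a prediction of the sizes~\cite{PSK18}, or only of their order~\cite{LM22}. Three criteria describe how well it uses this advice. It is \emph{$c$-consistent} if it pays at most $c\cdot\OPT$ on correct predictions, and \emph{$R$-robust} if it pays at most $R\cdot\OPT$ on all predictions. Its \emph{smoothness} is the rate at which the guarantee deteriorates as the prediction error grows. Since predictions are rarely exact, consistency is of little use without smoothness. In several problems, algorithms that are optimal for the first two criteria lose their consistency under arbitrarily small errors~\cite{EADL24,BP25}.

Benomar and Perchet~\cite{BP26} settled the trade-off between the first two criteria for deterministic algorithms, one machine and unit weights. At robustness $R>2$ the best consistency is
\begin{equation}\label{eq:c}
c(R)=R\Big(1-\Big(1-\frac{R+2}{R^2}\Big)^{\frac R{R+2}}\Big),
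\end{equation}
and it is attained by their algorithm \emph{Maximal Robust Commitment} ($\MRC_R$). As soon as one pair of jobs is misordered, however, their theorem guarantees only the ratio $R$. They leave open whether any Pareto-optimal algorithm is smooth, what the best smoothness of such an algorithm is, and whether the result extends to other scheduling models.

\subsection{Contributions}

We answer both questions on smoothness, for any number $m$ of identical machines. Number the jobs in the predicted order. On one machine we use the \emph{inversion error} $\eta=\sum_{i<j}(p_i-p_j)^+$ of~\cite{LM22}, which is the measure proposed in~\cite{BP26}. On $m$ machines we count the shorter jobs placed behind a given job in batches of $m$. This can only decrease the error; see \eqref{eq:eta}. Let
\[
L(R)=\frac{R-c(R)}{R-2}.
\]
The algorithm below is defined in Section~\ref{sec:algo}. On one machine with unit weights it is exactly that of~\cite{BP26}.

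\begin{theorem}[Upper bound]\label{thm:ub}
Let $m\ge1$ and $R>2$. On $m$ identical machines, for every instance and every predicted order,
\begin{equation}\label{eq:main}
\MRC_R\le\min\big\{R\cdot\OPT,\ c(R)\cdot\OPT+L(R)\,\eta\big\}.
\end{equation}
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lb}
Let $m\ge1$ and $R>2$, and let $A$ be a deterministic $R$-robust algorithm for $m$ identical machines, with either a predicted order or predicted sizes.
\begin{enumerate}[label=(\alph*)]
\item The consistency of $A$ is at least $c(R)$.
\item If $A$ is $c(R)$-consistent, then for every $\theta\ge0$,
\[
\sup\big\{A/\OPT:\ \eta\le\theta\cdot\OPT\big\}\ \ge\ \min\{R,\ c(R)+L(R)\,\theta\}.
\]
\item If $A\le c'\,\OPT+L'\eta$ on all instances, where $1\le c'<2$ and $L'\ge0$, then $L'\ge\frac{R-c'}{R-2}$.
\end{enumerate}
\end{theorem}

The frontier theorem of~\cite{BP26} is the case $m=1$, $\eta=0$. By part~(b), $\MRC_R$ has the best guarantee among Pareto-optimal algorithms at all error levels simultaneously. For example, $\MRC_3\le1.156\,\OPT+1.845\,\eta$. For large $R$ we have $L(R)=1+1/R+O(R^{-2})$, close to the slope $1$ of blindly following the prediction on one machine. If the order is obtained by sorting predicted sizes $y$, then $\eta\le(n-1)\|p-y\|_1$, because $(p_i-p_j)^+\le|p_i-y_i|+|p_j-y_j|$ for $i<j$. So \eqref{eq:main} also gives smoothness in the $\ell_1$ error.

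Convex combinations of the two bounds in \eqref{eq:main} match part~(c), which gives the whole three-way trade-off.

\begin{corollary}[Three-way trade-off]
Let $m\ge1$, $R>2$, $1\le c'<2$ and $L'\ge0$. A deterministic $R$-robust algorithm with cost at most $c'\,\OPT+L'\eta$ exists if and only if
\[
c'\ge c(R)\qquad\text{and}\qquad L'\ge\frac{R-c'}{R-2},
\]
and in that case $\MRC_R$ is such an algorithm.
\end{corollary}

For $c'\ge2$, Round-Robin achieves $L'=0$. We next turn to the objective $\sum_jw_jC_j$ on one machine. Here a correct order sorts the jobs by $p_j/w_j$, and $\eta=\sum_{i<j}(w_jp_i-w_ip_j)^+$. Without predictions, weights do not change the optimal ratio $2$. With predictions, they change exactly one part of the frontier.

\begin{theorem}[Weights]\label{thm:w}
Consider one machine, known weights and a predicted order.
\begin{enumerate}[label=(\alph*)]
\item For every $R\ge4$, the bound \eqref{eq:main} holds on all weighted instances.
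\item For every $R\in(2,4)$ there is $c'>c(R)$ such that no deterministic $R$-robust algorithm is $c'$-consistent on weighted instances.
\end{enumerate}
\end{theorem}

Since unit weights are a special case, part~(a) is optimal by Theorem~\ref{thm:lb}.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:algo} defines the algorithm. Section~\ref{sec:overview} outlines the analysis, and Section~\ref{sec:disc} lists what remains open. The appendix contains the complete proofs.

\subsection{Technical overview}

\paragraph{Pricing the invariant.} The analysis of~\cite{BP26} cuts the elapsed-time axis into layers and compares the run with a target schedule. It relies on the jobs finishing in order of size, which fails once the prediction contains an error. We keep the layers and replace the comparison by a Lagrangian argument. Whenever $\MRC_R$ departs from the predicted order, its robustness constraint stays tight. We may therefore add to its cost any time-dependent multiple of the derivative of this constraint. For a suitable multiplier, which we call the \emph{price}, each layer satisfies the desired inequality by itself.

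\paragraph{Matching lower bounds.} The same price combines the robustness constraints of an arbitrary algorithm into a single inequality with an explicit remainder. For a Pareto-optimal algorithm the remainder must be negligible, so on equal jobs the algorithm must start almost as $\MRC_R$ does. The adversary can then change the sizes of the unfinished jobs to produce any prescribed error.

\subsection{Related work}

\paragraph{Optimal consistency--robustness trade-offs.} Time sharing~\cite{PSK18} and the bound of~\cite{BCLS25} give robustness $O(1/\eps)$ at consistency $1+\eps$. Wei and Zhang~\cite{WZ20} solved the case of two jobs and introduced the adversary that ends all unfinished jobs at once. Robustness $O(\eps^{-1/2})$ was obtained concurrently in~\cite{BP26,LCL26,Ano26}. The lower bound $c(R)$ for one machine appears in both~\cite{BP26} and~\cite{LCL26}. We take from~\cite{BP26} the greedy rule, its invariant and the layer representation. Up to an affine change, our price function is also the integrating factor in their lower bound.

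\paragraph{Smoothness.} Time sharing is smooth in the inversion error~\cite{LM22}, but it is far from the frontier. Li, Christianson and Li~\cite{LCL26} make their near-optimal algorithm tolerate bounded errors, at some cost in robustness. Zhao and Zomaya~\cite{ZZ26} study a different notion of smoothness. Three-way trade-offs have been studied for other online problems in~\cite{BP25,BCPA25}.

\paragraph{Other scheduling models.} Lindermayr and Megow~\cite{LM22} apply time sharing to weighted jobs and to parallel machines. For weighted jobs on one machine, Tu, Liu and Shen~\cite{TLS26} obtain robustness asymptotic to $2\eps^{-1/2}$ at consistency $1+\eps$. Neither work determines the frontier in these models.

\paragraph{Dual arguments.} The use of multipliers to certify a guarantee is familiar from dual fitting in scheduling~\cite{AGK12} and from learning-augmented primal-dual algorithms~\cite{BMS20}.

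\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.} Jobs $1,\dots,n$ are available at time $0$. Job $j$ has a known weight $w_j>0$ and an unknown size $p_j>0$, and its \emph{normalized size} is $\rho_j=p_j/w_j$. A schedule gives each unfinished job a rate in $[0,1]$, and the rates sum to at most $m$. The cost is $\sum_jw_jC_j$, where $C_j$ is the completion time of $j$. We treat two settings together, with the help of a function $\lambda$:
\begin{itemize}[nosep]
\item[(P)] $m$ is arbitrary, all weights are $1$, and $\lambda(x)=\lceil x/m\rceil$;
\item[(W)] $m=1$, the weights are arbitrary, and $\lambda(x)=x$.
\end{itemize}
The jobs are numbered in the predicted order, which is correct if $\rho_1\le\dots\le\rho_n$. In Theorem~\ref{thm:lb} the prediction may instead be a vector of sizes. It is then correct if it equals $p$, and $\eta$ refers to its sorted order, with ties broken by index. All guarantees range over all $n$.

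\paragraph{Layers.} Write $w(S)$ for the weight of a set $S$ of jobs. The \emph{layer} $s\ge0$ consists of the jobs $A_s=\{j:\rho_j>s\}$. For $j\in A_s$ let
\[
k_j(s)=w(A_s\cap[1,j]),\qquad r_j(s)=w(A_s\cap[j,n]),\qquad \iota_j(s)=w([j,n]\setminus A_s).
\]
We omit $s$ when it is clear. In (P), the optimum is the sum over $r$ of $\lceil r/m\rceil$ times the $r$-th largest size, even with preemption~\cite{McN59,CMM67}. In (W), it is attained by running the jobs in order of $\rho_j$~\cite{Smi56}. In both settings this gives
\begin{equation}\label{eq:opt}
\OPT=\int_0^\infty\Phi_s\,ds,\qquad \Phi_s=\sum_{j\in A_s}w_j\lambda(k_j)=\sum_{j\in A_s}w_j\lambda(r_j).
\end{equation}

\paragraph{The error.} We define
\begin{equation}\label{eq:eta}
\eta=\int_0^\infty\eta_s\,ds,\qquad \eta_s=\sum_{j\in A_s}w_j\lambda(\iota_j).
\end{equation}
It vanishes exactly when the order is correct. For $m=1$ it equals $\eta^{\mathrm{inv}}=\sum_{i<j}w_iw_j(\rho_i-\rho_j)^+$. In (P),
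\begin{equation}\label{eq:etacomp}
\frac{\eta^{\mathrm{inv}}}m\le\eta\le\min\Big\{\eta^{\mathrm{inv}},\ \frac{\eta^{\mathrm{inv}}}m+\sum_jp_j\Big\}.
\end{equation}

\paragraph{The frozen instance.} Let $w_jz_j(t)$ be the processing received by job $j$ up to time $t$. Let $N(t)$ be the weight of the unfinished jobs, and $F(t)=\int_0^tN$ the cost paid so far, so that $F(\infty)=\sum_jw_jC_j$. Let $\Phi(z)$ be the optimum of the instance with normalized sizes $z$. Along every run, a deterministic $R$-robust algorithm satisfies the invariant of~\cite{BP26}:
\begin{equation}\label{eq:inv}
D(t):=F(t)-R\,\Phi(z(t))\le0 .
\end{equation}
To see this, give each job unfinished at time $t$ the normalized size $z_j(t)+\delta$. The run is unchanged up to $t$, so it costs at least $F(t)$, while the optimum tends to $\Phi(z(t))$ as $\delta\to0$. Conversely, \eqref{eq:inv} at the last completion is $R$-robustness.

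\section{Maximal Robust Commitment with machines or weights}\label{sec:algo}

\paragraph{Committed and waiting jobs.} The first $m$ unfinished jobs are \emph{committed}; if fewer remain, all of them are. The other unfinished jobs are \emph{waiting}, and $u$ is their total weight. Each committed job runs at rate $a$ and each waiting job $i$ at rate $bw_i$, where
\[
a=1-\frac{ub}m,\qquad 0\le b\le\frac mN .
\]
The choice $b=0$ is list scheduling in the predicted order, and $b=m/N$ is weighted Round-Robin. A waiting job has been waiting since time $0$, so all waiting jobs have $z_i(t)=\ell(t):=\int_0^tb$. We call $\ell$ the \emph{level}.

\paragraph{The algorithm.} Let $N_j$ be the weight of the unfinished jobs in $[j,n]$. Lemma~\ref{lem:run} shows that the right derivative of $D$ is
\begin{equation}\label{eq:Dprime}
D'=a\sum_{j\text{ committed}}\Big(\lambda(N_j)-R\lambda\big(k_j(z_j)\big)\Big)-b\,G,
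\qquad G=R\sum_{i\text{ waiting}}w_i\lambda\big(k_i(\ell)\big)-\frac{Nu}m,
\end{equation}
and that the scheduler can compute it. The rule is the following.
\begin{quote}
$\MRC_R$: if $D<0$ or no job is waiting, take $b=0$. Otherwise take the least $b\in[0,m/N]$ for which $D'\le0$.
\end{quote}

\section{Overview of the analysis}\label{sec:overview}

From now on $R>2$ is fixed, and we write $c=c(R)$, $L=L(R)$ and $\eps=c-1$.

\subsection{The price function}

Let $\txi=\frac1{R+1}$, $\alpha=\frac2{R+2}$ and $\beta=\frac{R-2}{R+2}$. For $\xi\in[0,1]$ define
\begin{equation}\label{eq:pi}
\pi(\xi)=\Big(1+\frac1R\Big)\bigg(\frac{\txi+\beta}{\min(\xi,\txi)+\beta}\bigg)^{\alpha}-1,\qquad \kappa=\pi(0).
\end{equation}
Informally, $\pi(\xi)$ is the extra cost of lowering $D$ by one unit when a fraction $\xi$ of the layer at the level has been completed. The function $\pi$ is convex and non-increasing, and $1+\kappa=L$ (Lemma~\ref{lem:price}).

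\subsection{The cost layer by layer}

If $P(t)$ vanishes whenever $b=0$, then $\int PD'\,dt=0$. Adding this integral to the cost and distributing both over the layers gives
\[
\MRC_R\le\OPT+\eta+\int_0^\infty\Lambda_s\,ds
\]
for an explicit charge $\Lambda_s$ (Lemma~\ref{lem:acc}). Hence \eqref{eq:main} follows once we find a price $P$ such that
\begin{equation}\label{eq:goal}
\Lambda_s\le\eps\,\Phi_s+\kappa\,\eta_s\qquad\text{for almost every }s .
\end{equation}
We take $P=\pi(k/(k+N))$, where $k$ measures how much of the layer at the level is already done. A higher layer has a smaller $k$, so monotonicity of $\pi$ bounds its price in terms of its own progress. It may also see an $N$ inflated by misplaced short jobs, and convexity of $\pi$ bounds this effect by $\kappa\eta_s$. What remains is an inequality about one error-free layer.

\subsection{The lower bound}

We integrate \eqref{eq:inv} against the measure $\mu$ on $[0,\txi]$ defined by $\mu([x,\txi])=\pi(x)$, where $x$ is the completed fraction (Lemma~\ref{lem:dual}). This proves Theorem~\ref{thm:lb}(a). It also shows that a Pareto-optimal algorithm soon reaches a state in which the invariant is almost tight and the unfinished jobs are almost level. Ending all jobs there gives ratio close to $R$, with $\eta/\OPT$ at most about $R-2$. Giving all of them the same additional size appends a second instance of equal jobs, on which the ratio is asymptotically at least $c$. Varying that size traces the line in part~(b).

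\subsection{Weights}

Put a job of small weight $\omega$ in front of many much lighter jobs of the same normalized size. Completing it early adds about $L\omega^2\frac R{2(R-2)}$ to the remainder in the lower bound. Its own term in the optimum relaxes the constraints by about $L\omega^2$. The first amount is larger exactly when $R<4$. An algorithm cannot escape by postponing the job, because it then loses consistency on an instance in which that job is short.

\section{Discussion}\label{sec:disc}

For deterministic algorithms on identical machines, one greedy algorithm attains the Pareto frontier, and it has the best smoothness compatible with doing so. We close with two questions that our results do not settle.

\paragraph{Weights below the threshold.} For $2<R<4$, we show that the best weighted consistency exceeds $c(R)$, but we do not determine it. The proof uses two instances that share a correct order. It therefore leaves open whether predicted sizes allow consistency $c(R)$ in this range.

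\paragraph{Release dates.} The invariant \eqref{eq:inv} remains meaningful when jobs arrive over time. Our accounting, however, depends on the decomposition \eqref{eq:opt}, which does not hold in that model.

\begin{thebibliography}{BCPA25}
\bibitem[AGK12]{AGK12} S.~Anand, N.~Garg and A.~Kumar. Resource augmentation for weighted flow-time explained by dual fitting. SODA, 2012.
\bibitem[Ano26]{Ano26} Anonymous. Ordinal predictions suffice for non-clairvoyant scheduling: closing the gap in the consistency--robustness trade-off. OpenReview, 2026.
\bibitem[BCLS25]{BCLS25} Z.~Benomar, R.~Cosson, A.~Lindermayr and J.~Schl\"oter. Non-clairvoyant scheduling with progress bars. arXiv:2509.19662.
\bibitem[BCPA25]{BCPA25} Z.~Benomar, L.~Croissant, V.~Perchet and S.~Angelopoulos. Pareto-optimality, smoothness, and stochasticity in learning-augmented one-max-search. arXiv:2502.05720.
\bibitem[BMS20]{BMS20} \'E.~Bamas, A.~Maggiori and O.~Svensson. The primal-dual method for learning augmented algorithms. NeurIPS, 2020.
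\bibitem[BP25]{BP25} Z.~Benomar and V.~Perchet. On tradeoffs in learning-augmented algorithms. arXiv:2501.12770.
\bibitem[BP26]{BP26} Z.~Benomar and V.~Perchet. Pareto-optimal non-clairvoyant scheduling with predictions. arXiv:2610.32503.
\bibitem[CMM67]{CMM67} R.~W. Conway, W.~L. Maxwell and L.~W. Miller. \emph{Theory of Scheduling}. Addison-Wesley, 1967.
\bibitem[EADL24]{EADL24} A.~Elenter, S.~Angelopoulos, C.~D\"urr and Y.~Lefki. Overcoming brittleness in Pareto-optimal learning-augmented algorithms. NeurIPS, 2024.
\bibitem[LCL26]{LCL26} S.~Li, N.~Christianson and T.~Li. Near-optimal consistency--robustness bounds for non-clairvoyant scheduling. arXiv:2610.29037.
\bibitem[LM22]{LM22} A.~Lindermayr and N.~Megow. Permutation predictions for non-clairvoyant scheduling. SPAA, 2022.
\bibitem[McN59]{McN59} R.~McNaughton. Scheduling with deadlines and loss functions. \emph{Management Science} 6, 1959.
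\bibitem[MPT94]{MPT94} R.~Motwani, S.~Phillips and E.~Torng. Nonclairvoyant scheduling. \emph{Theoretical Computer Science} 130, 1994.
\bibitem[PSK18]{PSK18} M.~Purohit, Z.~Svitkina and R.~Kumar. Improving online algorithms via ML predictions. NeurIPS, 2018.
\bibitem[Smi56]{Smi56} W.~E. Smith. Various optimizers for single-stage production. \emph{Naval Research Logistics Quarterly} 3, 1956.
\bibitem[TLS26]{TLS26} M.~Tu, A.~Liu and M.~Z.~J. Shen. Robustness from execution structure in learning-augmented non-clairvoyant scheduling. arXiv:2612.50772.
\bibitem[WZ20]{WZ20} A.~Wei and F.~Zhang. Optimal robustness-consistency trade-offs for learning-augmented online algorithms. NeurIPS, 2020.
\bibitem[ZZ26]{ZZ26} T.~Zhao and A.~Zomaya. On smoothness bounds for non-clairvoyant scheduling with predictions. ICLR, 2026.
\end{thebibliography}

\appendix
\part*{Appendix: complete proofs}

Appendices~\ref{app:run} and~\ref{app:price} apply to both settings. Theorems~\ref{thm:ub}, \ref{thm:lb} and~\ref{thm:w} are proved in Appendices~\ref{app:ub}, \ref{app:lb} and~\ref{app:w}, respectively.

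\section{The run of $\MRC_R$}\label{app:run}

\begin{lemma}[Structure of the run]\label{lem:run}
The run of $\MRC_R$ is well defined and consists of finitely many intervals with constant rates. At all times, \eqref{eq:Dprime} holds and:
\begin{enumerate}[label=(\alph*),nosep]
\item if $j$ is unfinished and $i>j$, then $z_i\le z_j$;
\item $D\le0$, and $D'=0$ whenever $b>0$.
\end{enumerate}
In particular $\MRC_R\le R\cdot\OPT$.
\end{lemma}

\begin{proof}
Consider any schedule of the form described in Section~\ref{sec:algo}. The committed jobs have a common speed $z_j'=a/w_j$, which is at least $b$ because $b\le m/N$. Hence an unfinished job has always been at least as fast as every later job. This proves (a).

By (a), the set $\{j:z_j>s\}$ is an initial segment of $A_s$. Applying \eqref{eq:opt} to the frozen instance gives
\[
\Phi(z)=\sum_j\int_0^{z_j}w_j\lambda\big(k_j(s)\big)\,ds .
\]
Moreover $\sum_{j\text{ committed}}\lambda(N_j)=N$. This is immediate in (W), and in (P) when $N\le m$. Otherwise it is the identity $\sum_{r=N-m+1}^N\lceil r/m\rceil=N$. Therefore
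\begin{equation}\label{eq:Fprime}
F'=N=a\sum_{j\text{ committed}}\lambda(N_j)+b\,\frac{Nu}m ,
\end{equation}
and \eqref{eq:Dprime} follows.

For an unfinished job $j$, (a) shows that $k_j(z_j)$ is the weight of the jobs $i\le j$ that are unfinished, or complete with $\rho_i>z_j$. The scheduler knows this quantity. Since it is at least the unfinished weight in $[1,j]$, and $\lambda(x)\ge x/m$, the choice $b=m/N$ gives, when some job is waiting,
\[
\frac d{dt}\Phi(z)=\frac mN\sum_{j\text{ unfinished}}w_j\lambda\big(k_j(z_j)\big)\ge\frac N2,\qquad\text{so}\qquad D'<0 .
\]
Thus the least $b$ with $D'\le0$ exists. As $D'$ is affine in $b$, it gives $D'=0$ if it is positive.

The coefficients in \eqref{eq:Dprime} change only when a job completes or some $z_j$ reaches the normalized size of a completed job. This happens at most $n+n^2$ times. Between two such moments the rates change at most once, when $D$ reaches $0$ from below. We call all these moments, together with time $0$, \emph{events}. Induction over the events defines the run and proves (b).
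\end{proof}

Call $s>0$ \emph{regular} if it is not the value of $\ell$ or of any $z_j$ at an event. For regular $s$, each $j\in A_s$ has $z_j=s$ at a unique time $\tau_j$. Let $W_s$ be the set of jobs $j\in A_s$ that are waiting at time $\tau_j$.

If $W_s\ne\emptyset$, the level equals $s$ at a unique time $t_s$, and $W_s$ is the set of all jobs waiting at that time. It is a final segment of $A_s$, because by Lemma~\ref{lem:run}(a) no later job of $A_s$ is complete at $t_s$. With $N$ and $u$ evaluated at $t_s$, put
\[
X_s=\frac{Nu}m-\sum_{j\in W_s}w_j\lambda(r_j),\qquad G_s=G(t_s).
\]
If $W_s=\emptyset$, the terms containing $X_s$ and $G_s$ below are omitted.

\begin{lemma}[Layer accounting]\label{lem:acc}
Let $P(t)\ge0$ be constant between events and vanish whenever $b=0$. Then $\MRC_R\le\OPT+\eta+\int_0^\infty\Lambda_s\,ds$, where
\[
\Lambda_s=\sum_{j\in A_s\setminus W_s}P(\tau_j)\,w_j\Big(\lambda\big(N_j(\tau_j)\big)-R\lambda(k_j)\Big)+X_s-P(t_s)\,G_s .
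\]
\end{lemma}

\begin{proof}
Integrate \eqref{eq:Fprime}, substituting $a\,dt=w_j\,dz_j$ for each committed job $j$, and $b\,dt=d\ell$. Subtracting \eqref{eq:opt} gives
\[
\MRC_R-\OPT=\int_0^\infty\Big[\sum_{j\in A_s\setminus W_s}w_j\Big(\lambda\big(N_j(\tau_j)\big)-\lambda(r_j)\Big)+X_s\Big]ds .
\]
We have $N_j\le w([j,n])=r_j+\iota_j$, and $\lambda$ is non-decreasing and subadditive. So the inner sum is at most $\eta_s$. By Lemma~\ref{lem:run}(b), $\int PD'\,dt=0$. The same substitutions in \eqref{eq:Dprime} turn this into $\int(\Lambda_s-X_s)\,ds=0$.
\end{proof}

\section{The price function}\label{app:price}

For $\xi\in[0,1]$ let
\begin{gather*}
h(\xi)=\xi-\frac{R+1}2\xi^2,\qquad H(\xi)=\int_0^\xi\pi\cdot(h')^+,\\
J(\xi)=h(\xi)+\frac{R-1}2-\frac{(1-\xi)^2}2=\frac{(1-\xi)\big((R+2)\xi+R-2\big)}2=\frac{(1-\xi)(\xi+\beta)}\alpha .
\end{gather*}
The derivative $h'(\xi)=1-(R+1)\xi$ changes sign at $\txi$.

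\begin{lemma}[Properties of the price]\label{lem:price}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The function $\pi$ is convex and non-increasing, and equals $1/R$ on $[\txi,1]$. On $[0,\txi)$ it satisfies $-\pi'=\alpha(1+\pi)/(\xi+\beta)$. Moreover,
\[
1+\kappa=L,\qquad \eps=1-(R-2)\kappa,\qquad c+R\kappa=2L .
\]
\item For $\xi\le\txi$,
\begin{equation}\label{eq:key}
H(\xi)+\frac{(1-\xi)^2}2-\pi(\xi)J(\xi)=\frac\eps2 .
\end{equation}
Also $H\le\eps/2$ on $[0,1]$, with equality on $[\txi,1]$. Hence $\pi J\le(1-\xi)^2/2$ on $[0,\txi]$.
\item For $k,d\ge0$, $y>0$ and $g\le y$,
\[
\pi\Big(\frac k{k+y+d}\Big)(g+d)^+\le\pi\Big(\frac k{k+y}\Big)g^++\kappa d .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\pi$ is the maximum of $1/R$ and a convex decreasing function, and its derivative is read off \eqref{eq:pi}. Put $K=\frac{\txi+\beta}\beta=\frac{R^2}{(R+1)(R-2)}$. By \eqref{eq:c},
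\[
R-c=RK^{\alpha-1}=(R-2)\Big(1+\frac1R\Big)K^\alpha=(R-2)(1+\kappa).
\]
The three identities are rearrangements of this one.

(b) At $\xi=0$, \eqref{eq:key} reads $1-(R-2)\kappa=\eps$. The derivative of its left side is $\pi h'-(1-\xi)-\pi'J-\pi J'$. This vanishes because $J'=h'+1-\xi$ and $-\pi'J=(1+\pi)(1-\xi)$. Finally $J(\txi)=R(1-\txi)^2/2$, so $H(\txi)=\eps/2$. The function $H$ increases up to $\txi$ and is constant afterwards.

(c) Let $P_1\ge P_0$ be the values of $\pi$ on the left and on the right side. Convexity gives $(k+y+d)P_1\le(k+y)P_0+\kappa d$. Subtracting $(k+y-g^+)P_1\ge(k+y-g^+)P_0$ leaves $(g^++d)P_1\le g^+P_0+\kappa d$.
\end{proof}

\section{The upper bound on identical machines}\label{app:ub}

This section is in setting (P). For an integer $x\ge0$ let $\varphi(x)=\sum_{i=1}^x\lceil i/m\rceil$. Summing by blocks of $m$ gives
\begin{equation}\label{eq:phi}
\varphi(x)=\frac{x(x+m)}{2m}+\frac m2\chi(x),\qquad \chi(x)=\{x/m\}\big(1-\{x/m\}\big),
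\end{equation}
where $\{\cdot\}$ is the fractional part. The quantity $\chi(x)$ is a concave increasing function, vanishing at $0$, of the distance from $x/m$ to the integers. Hence $\chi(x-y)\le\chi(x)+\chi(y)$.

\begin{lemma}[One layer]\label{lem:layer}
Let $M\ge1$. For $1\le i\le M$ put
\[
\xi_i=\frac i{M+m},\qquad \pi_i=\pi(\xi_i),\qquad g_i=\Big\lceil\frac{M+1-i}m\Big\rceil-R\Big\lceil\frac im\Big\rceil .
\]
\begin{enumerate}[label=(\alph*)]
\item $\sum_{i\le M}\pi_ig_i^+\le\eps\,\varphi(M)$.
\item Let $m\le k<M$, $u=M-k$ and $N=u+m$. Put $X=\frac{Nu}m-\varphi(u)$ and $G=R\big(\varphi(M)-\varphi(k)\big)-\frac{Nu}m$. Then
\[
\sum_{i\le k}\pi_ig_i^++X-\pi_kG\le\eps\,\varphi(M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: partial sums.} Let $Y_k=\sum_{i\le k}g_i$, $\hat Y_k=\sum_{i\le k}g_i^+$ and $\hat h(\xi)=h(\min(\xi,\txi))=\max_{[0,\xi]}h$. We have $m\lceil\frac{M+1-i}m\rceil\le M+m-i$. With \eqref{eq:phi} and $R\ge2$ this gives
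\[
mY_k\le k(M+m)-\frac{k^2}2-\frac{Rk(k+m)}2\le kM-\frac{R+1}2k^2\le M(M+m)\,h(\xi_k).
\]
So $Y_k\le2\varphi(M)\hat h(\xi_k)$. Since $g_i$ is non-increasing in $i$, we have $\hat Y_k=\max_{0\le i\le k}Y_i$, and thus also $\hat Y_k\le2\varphi(M)\hat h(\xi_k)$. Summation by parts and then integration by parts give, for every $1\le k\le M$,
\begin{align}
\sum_{i\le k}\pi_ig_i^+&=\sum_{i<k}(\pi_i-\pi_{i+1})\hat Y_i+\pi_k\hat Y_k
\le2\varphi(M)\int_0^{\xi_k}\hat h\cdot(-\pi')+\pi_k\hat Y_k\notag\\
&=2\varphi(M)H(\xi_k)+\pi_k\big(\hat Y_k-2\varphi(M)\hat h(\xi_k)\big).\label{eq:abel}
\end{align}
The last term is non-positive and $H\le\eps/2$, which proves (a).

\smallskip\noindent\textbf{Step 2: part (b) when $N\le Rk$.} Here $\xi_k=\frac k{k+N}\ge\txi$, so $\pi_k=1/R$. By \eqref{eq:phi} and $\chi(k)\le\chi(M)+\chi(u)$,
\[
\varphi(M)-\varphi(k)+\varphi(u)\ge\frac{u(k+N)}m .
\]
Hence $X-G/R\le\frac um(\frac NR-k)\le0$, and (b) follows from (a).

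\smallskip\noindent\textbf{Step 3: part (b) when $N>Rk$.} Now $\xi:=\xi_k<\txi$. Since $Y_k=\varphi(M)-\varphi(u)-R\varphi(k)$, we have $G=Y_k+(R-1)\varphi(M)-X$. Combining this with \eqref{eq:abel}, the definition of $J$ and \eqref{eq:key}, we get
\[
\sum_{i\le k}\pi_ig_i^++X-\pi_kG\le\eps\varphi(M)-(1+\pi_k)\big(\varphi(M)(1-\xi)^2-X\big)+\pi_k(\hat Y_k-Y_k).
\]
By \eqref{eq:phi} and $1-\xi=\frac N{M+m}$,
\[
\varphi(M)(1-\xi)^2-X\ge\frac{MN^2}{2m(M+m)}-\frac{Nu}{2m}=\frac{k(1-\xi)}2 .
\]
The inequality $\pi J\le(1-\xi)^2/2$ gives $(1+1/\pi_k)(1-\xi)\ge R-1+(R+1)\xi$. It therefore suffices to show that
\begin{equation}\label{eq:neg}
\hat Y_k-Y_k=\sum_{i\le k}(-g_i)^+\le\frac k2\big(R-1+(R+1)\xi\big).
\end{equation}
If $g_k\ge0$, the left side is $0$. For $m=1$ this is always the case, as $g_k=N-Rk$.

\smallskip\noindent\textbf{Step 4: rounding.} Suppose that $g_k<0$. Since $k\ge m$, we have $u<Rm\lceil k/m\rceil\le2Rk$, so $M+m\le2(R+1)k$. Thus $(R+1)\xi\ge\frac12$, and the right side of \eqref{eq:neg} is at least $\frac k2(R-\frac12)\ge\frac38Rk$.

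For the left side, $M+1-i=N-m+1+k-i$ and $N>Rk$ give
\[
-g_i\le R\Big(\Big\lceil\frac im\Big\rceil-\frac km\Big)+\frac{m-1-(k-i)}m .
\]
Let $f=\{k/m\}$, so that $k\ge m(1+f)$. The first term is positive only for the last $fm$ indices $i\le k$, where it equals $R(1-f)$. The positive parts of the second term sum to $\frac{m-1}2\le\frac{Rm}4$. Therefore
\[
\sum_{i\le k}(-g_i)^+\le Rm\Big(f(1-f)+\frac14\Big)\le\frac38Rm(1+f)\le\frac38Rk .
\]
The middle inequality is $f^2-\frac58f+\frac18\ge0$, which holds because the discriminant is negative. This proves \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Robustness is Lemma~\ref{lem:run}. By Lemma~\ref{lem:acc} and $1+\kappa=L$, it remains to prove \eqref{eq:goal}. When $b>0$, let $k(t)=|A_{\ell(t)}|-u(t)$ be the number of non-waiting jobs in the layer at the level, and set
\[
P(t)=\pi\Big(\frac{k(t)}{k(t)+N(t)}\Big).
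\]
When $b=0$, set $P(t)=0$.

Fix a regular $s$ with $M=|A_s|\ge1$, so that $\Phi_s=\varphi(M)$. Let $j\notin W_s$ be the $i$-th job of $A_s$, so that $k_j=i$ and $r_j=M+1-i$. At time $\tau_j$ the job $j$ is committed and $\ell\le s$. Hence the first $i$ jobs of $A_s$ are non-waiting jobs of $A_\ell$, and $k(\tau_j)\ge i$. Put $y=r_j+m-1$, $d=m\lambda(\iota_j)$ and $g=mg_i\le y$. At time $\tau_j$,
\[
N\le N_j+m-1\le y+d,\qquad m\big(\lambda(N_j)-R\lambda(i)\big)\le g+d .
\]
Since $i+y=M+m$, monotonicity of $\pi$ and Lemma~\ref{lem:price}(c) bound the term of $j$ in $\Lambda_s$ by
\[
\frac1m\,\pi\Big(\frac i{i+y+d}\Big)(g+d)^+\le\pi_ig_i^++\kappa\lambda(\iota_j).
\]
If $W_s=\emptyset$, summing over $j$ and using Lemma~\ref{lem:layer}(a) gives \eqref{eq:goal}. Otherwise the $m$ jobs committed at time $t_s$ belong to $A_s\setminus W_s$, so $k=M-|W_s|\ge m$. In the notation of Lemma~\ref{lem:layer}(b) we then have $P(t_s)=\pi_k$, $X_s=X$ and $G_s=G$, and \eqref{eq:goal} follows again.
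\end{proof}

\section{The lower bound}\label{app:lb}

Here and in Appendix~\ref{app:w}, the constants in $O(\cdot)$ depend only on $R$, $m$ and the chosen error level.

\subsection{A dual inequality}

Consider a non-idling schedule on one machine, so that the time is $t=\sum_jw_jz_j$. Write $F^\circ$ for its cost so far, and let
\[
\Phi^\circ(z)=\frac12\sum_{i,j}w_iw_j\min(z_i,z_j),
\]
where the sum is over all ordered pairs, including $i=j$. If the total weight is $1$, then
\begin{equation}\label{eq:spread}
t-2\Phi^\circ(z)=\sum_{i<j}w_iw_j|z_i-z_j| .
\end{equation}
For $x\in[0,1)$, let $T(x)$ be the first time at which the completed fraction of the weight exceeds $x$, and let $x'$ be this fraction at time $T(x)$. Let $\mu$ be the measure on $[0,\txi]$ with density $-\pi'$ and an additional atom $1/R$ at $\txi$. Then $\mu([x,\txi])=\pi(x)$, and the total mass is $\kappa$.

\begin{lemma}[Dual inequality]\label{lem:dual}
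If all jobs have the same normalized size, then
\[
Q:=F^\circ(\infty)-c\,\Phi^\circ(\rho)+\int(F^\circ-R\Phi^\circ)\big|_{T(x)}\,d\mu(x)\ \ge\ 0 .
\]
If this size and the total weight both equal $1$, then $Q\ge R\int_0^{\txi}\Delta(x)\,(-\pi'(x))\,dx$, where, at time $T(x)$,
\[
\Delta(x)=\frac{(x'-x)(1-T(x))}2+\frac12\sum_{\substack{i<j\\ \text{unfinished}}}w_iw_j|z_i-z_j|\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
By scaling it suffices to prove the second statement, in which $\Phi^\circ(\rho)=\frac12$. Let $E(x)=T(x)-x\in[0,1]$ and $S(x)=\int_0^xE$. Then $F^\circ(\infty)=\int_0^1T=\frac12+S(1)$. At time $T(x)$,
\[
F^\circ=\int_0^1\min\big(T(y),T(x)\big)\,dy=x-\frac{x^2}2+S(x)+(1-x)E(x).
\]
The pairs of one completed and one unfinished job contribute $x'(1-T(x))$ to the right side of \eqref{eq:spread}. Hence $\Phi^\circ=\frac{x^2}2+\frac{1+x}2E(x)-\Delta(x)$, and
\begin{equation}\label{eq:slack}
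(F^\circ-R\Phi^\circ)\big|_{T(x)}=h(x)+S(x)-\frac{x+\beta}\alpha E(x)+R\Delta(x).
\end{equation}
By Lemma~\ref{lem:price}(a), the product of $-\pi'$ with the two middle terms equals $-((1+\pi)S)'$ almost everywhere on $(0,\txi)$. So the density of $\mu$ contributes to $Q$ the amount
\begin{equation}\label{eq:dens}
\int_0^{\txi}h\cdot(-\pi')-\Big(1+\frac1R\Big)S(\txi)+R\int_0^{\txi}\Delta\cdot(-\pi').
\end{equation}

For the atom, take $x=\txi$ and lay the jobs along $[0,1]$ in order of completion, as intervals of length $w_j$. Let $z(y)$ be the value of $z_j$ at time $T(x)$ for the job covering $y$. Then $z=1$ on $[0,x)$ and $\int_x^1z=E(x)$. For $y\ge x$ we have $E(y)\ge\int_y^1z$, because processing only accumulates. Bounding each minimum in $\Phi^\circ$ by the value at the later position gives
\[
\Phi^\circ\le\int_0^1y\,z(y)\,dy=\frac{x^2}2+xE(x)+\int_x^1(y-x)z(y)\,dy\le\frac{x^2}2+xE(x)+S(1)-S(x).
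\]
Since $1-x=Rx$, the terms in $E(x)$ cancel in $F^\circ-R\Phi^\circ$. The atom thus contributes at least
\[
\frac{h(\txi)}R+\Big(1+\frac1R\Big)S(\txi)-S(1).
\]
Add this to \eqref{eq:dens} and to $F^\circ(\infty)-\frac c2=S(1)-\frac\eps2$. All terms in $S$ cancel. The claim follows because $\int_0^{\txi}h\cdot(-\pi')+h(\txi)/R=H(\txi)=\eps/2$.
\end{proof}

\begin{corollary}[Stability]\label{cor:stab}
Let all normalized sizes and the total weight equal $1$. Suppose that $F^\circ\le R\Phi^\circ+\nu$ at all times, where $\nu\ge0$. Let $\sigma(x)\ge0$ be the slack of this inequality at time $T(x)$, and put $\Gamma=F^\circ(\infty)-\frac c2+\kappa\nu$. Then
\[
0\le\int_0^{\txi}(\sigma+R\Delta)(-\pi')\le\Gamma,\qquad\text{and}\qquad T(x)=O\Big(x+\frac\Gamma x\Big)\quad\text{for }0<x\le\txi/2 .
\]
\end{corollary}

\begin{proof}
We have $Q=\Gamma-\int\sigma\,d\mu$, so the first claim follows from Lemma~\ref{lem:dual}. For $y\in[x,2x]$, we have $h(y),S(y)\le2x$ and $E(y)\ge T(x)-2x$. Then \eqref{eq:slack} gives $\sigma(y)+R\Delta(y)\ge\frac{R-2}2(T(x)-2x)-4x$. Integrate over $[x,2x]$, using that $-\pi'$ is bounded away from $0$ on $(0,\txi)$.
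\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

\paragraph{Normalization.} A run of $A$ on $n$ jobs and $m$ machines traces a monotone path $z$. Give every job weight $1/n$ and parametrize this path by $t=\frac1n\sum_jz_j$. The result is a non-idling schedule on one machine. The original run does at most $m$ units of work per unit of time, and $\frac{k^2}{2m}\le\varphi(k)\le\frac{k^2}{2m}+k$. Hence, at corresponding moments,
\begin{equation}\label{eq:norm}
F^\circ\le\frac m{n^2}F,\qquad \Phi^\circ\le\frac m{n^2}\Phi\le\Phi^\circ+\frac{mt}n,\qquad F^\circ\le R\Phi^\circ+\frac{Rmt}n ,
\end{equation}
where the last inequality uses \eqref{eq:inv}. If $t_{\mathrm{end}}$ is the final value of $t$, then \eqref{eq:etacomp} and \eqref{eq:spread} give
\begin{equation}\label{eq:normeta}
\frac m{n^2}\,\eta\le\Big(1+\frac mn\Big)t_{\mathrm{end}}-2\Phi^\circ(\rho).
\end{equation}
In all three parts we start from the run on $n$ jobs of size $1$ with a correct prediction, and let $n\to\infty$.

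\paragraph{Part (a).} Corollary~\ref{cor:stab} applies with $\nu=Rm/n$ and gives $F^\circ(\infty)\ge\frac c2-O(1/n)$. By \eqref{eq:norm}, $A/\OPT\ge c-O(1/n)$.

\paragraph{Part (b).} The case $\theta=0$ follows from the proof of (a). For $\theta>0$, fix $\theta'$ with $0<\theta'<\min(\theta,R-2)$. It suffices to construct instances with $\eta/\OPT\le\theta'+o(1)$ and $A/\OPT\ge c+L\theta'-o(1)$, because $c+L(R-2)=R$.

\emph{An early tight state.} Let $\delta=n^{-1/3}$. As $A$ is $c$-consistent, $\Gamma=O(\delta^3)$ in Corollary~\ref{cor:stab}. So some $x\in[\delta,2\delta]$ has $\sigma(x)+\Delta(x)=O(\delta^2)$, and $t_0=T(x)$ satisfies $\delta\le x'\le t_0=O(\delta)$. Let $\Phi_0=\Phi^\circ(z(t_0))$. Since $(1-x')t_0\le F^\circ(t_0)\le t_0$,
\begin{equation}\label{eq:tight}
F^\circ(t_0)=R\Phi_0+O(\delta^2),\qquad t_0=R\Phi_0+O(\delta^2),\qquad \Phi_0=\Theta(\delta).
\end{equation}

\emph{The continuation.} Define $q>0$ by $\Phi_0+\frac q2=\frac{R-2}{\theta'}\Phi_0$, so that $q=O(\delta)$. Keep the prediction, and change the size of each job unfinished at $t_0$ to $z_j(t_0)+q$. The run is unchanged up to $t_0$. After $t_0$, the vector $\zeta=z-z(t_0)$ describes a non-idling schedule of jobs with common normalized size $q$ and total weight $1-x'$.

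For two jobs unfinished at $t_0$, the increase of $\min(z_i,z_j)$ lies between $\min(\zeta_i,\zeta_j)$ and $\min(\zeta_i,\zeta_j)+|z_i(t_0)-z_j(t_0)|$. The pairs containing a completed job add between $0$ and $x'q$ to $\Phi^\circ$. As $2\Delta(x)+x'q=O(\delta^2)$, at all later times
\[
\Phi^\circ(z)=\Phi_0+\Phi^\circ(\zeta)+O(\delta^2).
\]
With \eqref{eq:norm} and \eqref{eq:tight}, this shows that the cost so far of the schedule $\zeta$, which is $F^\circ-F^\circ(t_0)$, is always at most $R\Phi^\circ(\zeta)+O(\delta^2)$. By Lemma~\ref{lem:dual}, its final cost is at least $c(1-x')^2\frac q2-O(\delta^2)=\frac{cq}2-O(\delta^2)$. Using \eqref{eq:norm}, \eqref{eq:normeta} and $t_{\mathrm{end}}\le t_0+q$, the new instance satisfies
\begin{align*}
\tfrac m{n^2}A&\ge R\Phi_0+\tfrac{cq}2-O(\delta^2),\\
\tfrac m{n^2}\OPT&=\Phi_0+\tfrac q2+O(\delta^2),\\
\tfrac m{n^2}\eta&\le t_0+q-2\big(\Phi_0+\tfrac q2\big)+O(\delta^2)=(R-2)\Phi_0+O(\delta^2).
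\end{align*}
By the choice of $q$, we get $\eta/\OPT\le\theta'+O(\delta)$ and $A/\OPT\ge c+\frac{R-c}{R-2}\theta'-O(\delta)$.

\paragraph{Part (c).} Stop the run at some $t>0$ before the first completion, so that $F^\circ=t$. Let $v=\Phi^\circ/t$, which is at most $\frac12$ by \eqref{eq:spread}. Change every size to $z_j(t)+\delta$ and let $\delta\to0$. By \eqref{eq:norm} and \eqref{eq:normeta}, the two guarantees of $A$ give
\[
1\le R\Big(v+\frac mn\Big),\qquad 1\le c'\Big(v+\frac mn\Big)+L'\Big(1-2v+\frac mn\Big).
\]
A limit point of $v$ as $n\to\infty$ thus lies in $[\frac1R,\frac12]$ and satisfies $1-c'v\le L'(1-2v)$. Since $c'<2$, it is not $\frac12$, and $\frac{1-c'v}{1-2v}$ is increasing in $v$. Hence $L'\ge\frac{1-c'/R}{1-2/R}=\frac{R-c'}{R-2}$. \qed

\section{Weighted jobs}\label{app:w}

This section is in setting (W), where $\Phi(z)=\Phi^\circ(z)+\frac12\sum_jw_j^2z_j$.

\subsection{The upper bound for $R\ge4$}

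The next lemma is the only place where $R\ge4$ is used.

\begin{lemma}[One committed job]\label{lem:lump}
Let $R\ge4$ and $0\le\xi<\xi+\omega\le1$. Then
\[
\pi(\xi)\,\omega\,\big(h'(\xi)-R\omega\big)^+\le H(\xi+\omega)-H(\xi)+\frac\eps2\omega^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $h'(\xi)>R\omega$, so that $\xi<\txi$. The function $H'=\pi\cdot(h')^+$ is convex, as a product of non-negative, non-increasing convex functions. Bounding it below by its tangent at $\xi$ gives, with all functions evaluated at $\xi$,
\[
H(\xi+\omega)-H(\xi)\ge\omega\pi h'+\frac{\omega^2}2\big(\pi'h'-(R+1)\pi\big).
\]
It therefore suffices to show that $\psi=\pi'h'+(R-1)\pi+\eps$ is non-negative on $[0,\txi)$. On this interval $\psi'=\pi''h'-2\pi'\ge0$. By Lemma~\ref{lem:price}(a),
\[
\psi(0)=-\frac{2L}{R-2}+L=L\,\frac{R-4}{R-2}\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w}(a)]
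By Lemmas~\ref{lem:run} and~\ref{lem:acc}, it suffices to prove \eqref{eq:goal}. When $b>0$, let $k(t)$ be the weight of the \emph{completed} jobs of $A_{\ell(t)}$, and set $P=\pi(k/(k+N))$. When $b=0$, set $P=0$. Fix a regular $s$ with $A_s\ne\emptyset$. Both sides of \eqref{eq:goal} are homogeneous of degree $2$ in the weights, so we may assume $w(A_s)=1$. Then $\Phi_s=\frac12+\frac12\sum_{j\in A_s}w_j^2$.

\smallskip\noindent\textbf{Step 1: committed jobs.} For $j\in A_s\setminus W_s$ let $\xi_j=k_j-w_j=1-r_j$. At time $\tau_j$ all earlier jobs are complete and $\ell\le s$. So $k\ge\xi_j$ and $N=N_j\le r_j+\iota_j$. Apply Lemma~\ref{lem:price}(c) with $\xi_j$ in place of $k$, and with $y=r_j$, $d=\iota_j$ and $g=r_j-Rk_j=h'(\xi_j)-Rw_j$. The term of $j$ in $\Lambda_s$ is at most $V_j+\kappa w_j\iota_j$, where
\[
V_j=\pi(\xi_j)\,w_j\big(h'(\xi_j)-Rw_j\big)^+ .
\]
The bounds of Lemma~\ref{lem:lump} on the $V_j$ telescope. If $W_s=\emptyset$, they give $\sum_jV_j\le H(1)+\frac\eps2\sum_{j\in A_s}w_j^2=\eps\Phi_s$, which proves \eqref{eq:goal}.

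\smallskip\noindent\textbf{Step 2: waiting jobs.} Suppose that $W_s\ne\emptyset$. Let $j$ be the job committed at time $t_s$, which is the last job of $A_s\setminus W_s$, and write $\xi=\xi_j$ and $\omega=w_j$. At that time $N=1-\xi=\omega+u$ and $P=\pi(\xi)$. By telescoping, the jobs $i<j$ of $A_s$ satisfy $\sum_iV_i\le H(\xi)+\frac\eps2\sum_iw_i^2$. So it suffices to prove
\begin{equation}\label{eq:pass}
V_j+X_s-\pi(\xi)G_s\le\frac\eps2-H(\xi).
\end{equation}
Dropping the terms $w_i^2$ of the waiting jobs, we obtain
\[
X_s\le Nu-\frac{u^2}2=\frac{N^2-\omega^2}2,\qquad
G_s\ge u\Big(R\Big(\xi+\omega+\frac u2\Big)-N\Big)=J(\xi)+\omega\Big(h'(\xi)-\frac{R\omega}2\Big).
\]
If $\xi\ge\txi$, then $V_j=0$ and $\pi(\xi)=1/R$. In this case $X_s-G_s/R\le u(N/R-\xi)\le0$, which proves \eqref{eq:pass}.

If $\xi<\txi$, then by \eqref{eq:key} the left side of \eqref{eq:pass} minus the right side is at most $V_j+\omega B(\omega)$, where
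\[
B(y)=\pi(\xi)\Big(\frac{Ry}2-h'(\xi)\Big)-\frac y2 .
\]
When $h'(\xi)\ge R\omega$, this bound equals $-(1+R\pi(\xi))\,\omega^2/2\le0$. Otherwise $V_j=0$. The function $B$ is affine, with $B(0)<0$ and $N\,B(N)=\pi(\xi)J(\xi)-N^2/2\le0$ by Lemma~\ref{lem:price}(b). Since $0<\omega<N$, we get $B(\omega)\le0$.
\end{proof}

\subsection{The lower bound for $R<4$}

\begin{proof}[Proof of Theorem~\ref{thm:w}(b)]
Fix $R\in(2,4)$. Let $\delta>0$ be small enough in terms of $R$, and put $\omega=\delta^3$. Suppose that $A$ is $R$-robust and $(c+\omega^3)$-consistent. We parametrize each run by the work done. This can only lower the cost, so $F^\circ\le R\Phi$ at all times, and $F^\circ(\infty)\le(c+\omega^3)\OPT$ whenever the order is correct.

For $y\in(0,1]$, the instance $I_y$ starts with a \emph{heavy} job $0$, of weight $\omega$ and normalized size $y$. It is followed by $\lceil\omega^{-3}\rceil$ \emph{light} jobs of normalized size $1$, which share the weight $1-\omega$ equally. All the instances $I_y$ have the same weights and the same predicted order, and this order is correct for each of them.

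\smallskip\noindent\textbf{Step 1: the run on $I_1$.} We have $\Phi\le\Phi^\circ+\omega^2/2+O(\omega^3)$. So Corollary~\ref{cor:stab} applies with $\nu=R\omega^2/2+O(\omega^3)$, and
\begin{equation}\label{eq:Gamma}
R\int_0^{\txi}\Delta\cdot(-\pi')\le\Gamma\le\frac{c+R\kappa}2\,\omega^2+O(\omega^3)=L\omega^2+O(\omega^3).
\end{equation}
In particular $T(2\delta)=O(\delta)$. Let $x_0$ be the weight completed strictly before the heavy job.

\smallskip\noindent\textbf{Step 2: the heavy job cannot finish early.} Suppose that $x_0\le\delta$. For $x\in[x_0,x_0+\omega)$, the time $T(x)$ is the completion time of the heavy job, so $x'\ge x_0+\omega$. On this interval,
\[
\Delta(x)\ge\frac{x_0+\omega-x}2\,\big(1-O(\delta)\big),\qquad -\pi'(x)\ge\frac{2L}{R-2}\,\big(1-O(\delta)\big).
\]
The left side of \eqref{eq:Gamma} is thus at least $L\omega^2\frac R{2(R-2)}(1-O(\delta))$. Since $R<4$ means $\frac R{2(R-2)}>1$, this contradicts \eqref{eq:Gamma} for small $\delta$.

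\smallskip\noindent\textbf{Step 3: the state of a postponed heavy job.} Hence $x_0>\delta$. By \eqref{eq:Gamma}, some $x\in[\delta/2,\delta]$ has $\Delta(x)=O(\omega^2/\delta)=O(\omega\delta^2)$. At time $t_0=T(x)$ the heavy job is unfinished, and $\delta/2\le x'\le t_0=O(\delta)$. Let $y=z_0(t_0)$. Keeping in $\Delta(x)$ only the pairs that contain the heavy job gives
\[
2\Delta(x)\ge\omega\sum_{j\text{ unfinished}}w_j(y-z_j)=\omega\big(y(1-x')-(t_0-x')\big).
\]
Therefore $y=O(\delta)$, and
\begin{equation}\label{eq:gap}
t_0-y\ge\frac\delta2-O(\delta^2).
\end{equation}

\smallskip\noindent\textbf{Step 4: the run on $I_{y+\omega}$.} This run agrees with the previous one up to $t_0$. Deleting the work done on the heavy job leaves a non-idling schedule of the light jobs. Let $F^\circ_{\mathrm l}$ and $\Phi^\circ_{\mathrm l}$ be the values of $F^\circ$ and $\Phi^\circ$ for that schedule, at corresponding moments. At all times,
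\begin{equation}\label{eq:light}
\Phi\le\Phi^\circ_{\mathrm l}+\omega(y+\omega)+O(\omega^3)=\Phi^\circ_{\mathrm l}+\omega y+O(\omega\delta^2).
\end{equation}
The difference $Z=F^\circ-F^\circ_{\mathrm l}$ is the cost paid by the heavy job plus the delay that it causes to the light jobs. It is non-negative and non-decreasing, and
\[
Z(t_0)\ge\omega t_0+(1-\omega-x')\,\omega y\ge\omega(t_0+y)-O(\omega\delta^2).
\]
Let $T_{\mathrm l}(v)$ be the first moment at which more than a fraction $v$ of the light weight is complete. It is later than $t_0$ for $v\ge x'/(1-\omega)$, and these $v$ have $\mu$-measure $\kappa-O(\delta)$. The guarantees of $A$ give the first inequality below. The second follows from \eqref{eq:light} and from Lemma~\ref{lem:dual} applied to the light jobs.
\begin{align*}
0&\ge F^\circ(\infty)-(c+\omega^3)\OPT+\int(F^\circ-R\Phi)\big|_{T_{\mathrm l}(v)}\,d\mu(v)\\
&\ge\big(1+\kappa-O(\delta)\big)Z(t_0)-(c+R\kappa)\,\omega y-O(\omega\delta^2)\\
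&\ge L\omega\,(t_0-y)-O(\omega\delta^2).
\end{align*}
The last line uses $1+\kappa=L$ and $c+R\kappa=2L$. By \eqref{eq:gap} it is positive for small $\delta$, which is a contradiction. So the claim holds with $c'=c+\omega^3$.
\end{proof}

\end{document}
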